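\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Fault-Tolerant Spanners Without Cuts, Sampling, or Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dinitz and Robelle [PODC '20] proved that an $f$-fault-tolerant $(2k-1)$-spanner with $O(kf^{1-1/k}n^{1+1/k})$ edges can be computed deterministically in time $O(mkf^{2-1/k}n^{1+1/k})$. Their proof approximates a length-bounded cut problem, turns the cuts into a blocking set, extracts a random subgraph of high girth, and applies the Moore bound. We give a short, self-contained proof that needs none of these steps. Every vertex keeps a few vectors of integers, and an edge is added when it would substantially increase the sum of one of them. The size bound is then immediate, and fault tolerance follows from one induction and the pigeonhole principle. The same spanner tolerates both vertex and edge faults, and the running time improves to $O(kfmn)$.
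\end{abstract}

\section{Introduction}

Consider an undirected graph $G=(V,E)$ with $n$ vertices, $m$ edges, and nonnegative edge weights. A subgraph $H$ is a \emph{$t$-spanner} of $G$ if $d_H(u,v)\le t\cdot d_G(u,v)$ for every two vertices $u$ and $v$, and $t$ is its \emph{stretch}. Spanners go back to Peleg and Sch\"affer~\cite{PS89} and Peleg and Ullman~\cite{PU89}. The basic fact about them, due to Alth\"ofer et al.~\cite{ADDJS93}, is that a greedy algorithm always finds a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges. Its output has girth greater than $2k$, and the Moore bound says that every such graph is this sparse.

When $G$ models a network whose parts can break, one asks for more. The subgraph $H$ is \emph{$f$-fault-tolerant} if
\[
d_{H\setminus F}(u,v)\le t\cdot d_{G\setminus F}(u,v)
\]
for every set $F$ of at most $f$ failed vertices (or edges) and all surviving $u,v$. Such spanners were first studied for geometric graphs by Levcopoulos, Narasimhan, and Smid~\cite{LNS98}, and for general graphs by Chechik, Langberg, Peleg, and Roditty~\cite{CLPR10}. Dinitz and Krauthgamer~\cite{DK11} made the cost of vertex faults polynomial in $f$. Bodwin, Dinitz, Parter, and Vassilevska Williams~\cite{BDPW18} reached $O(f^{1-1/k}n^{1+1/k})$ edges for fixed $k$, which is optimal for vertex faults under the Erd\H{o}s girth conjecture, and Bodwin and Patel~\cite{BP19} proved this bound for all $k$. The last two papers analyze an exponential-time algorithm. Dinitz and Robelle~\cite{DR20} obtained polynomial time at the price of a factor $k$ in the size, and their theorem is our subject.

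Later constructions follow two routes. Bodwin, Dinitz, and Robelle~\cite{BDR21} removed the factor $k$ by testing each edge on random subgraphs. Their simplest algorithm is randomized, and its analysis combines a Chernoff bound with the sampling argument of~\cite{BP19} and the Moore bound. Making it deterministic takes hash families as well. Parter~\cite{Par22} instead adapted the clustering algorithm of Baswana and Sen~\cite{BS07}, achieving near-linear time, and Parter, Petruschka, Sapir, and Tzalik~\cite{PPST25} gave a shorter account of that construction. This route maintains systems of disjoint paths to sampled centers. It loses further polylogarithmic factors in the size, so it does not give the bound of~\cite{DR20}.

\subsection{Our Results and Techniques}

We give an elementary proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $k,f\ge1$ be integers and let $G$ be a weighted graph with $n$ vertices and $m$ edges. In deterministic time $O(kfmn)$ one can compute a $(2k-1)$-spanner of $G$ that has $O(kf^{1-1/k}n^{1+1/k})$ edges and is both $f$-vertex-fault-tolerant and $f$-edge-fault-tolerant.
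\end{theorem}

Since $kfmn\le mkf^{2-1/k}n^{1+1/k}$, this contains the main theorem of~\cite{DR20} for all values of the parameters.

The proof is a form of ball growing in which the ball of radius $i$ around a vertex is replaced by a vector of integer \emph{scores}, one for each target vertex. A vertex forms its level-$i$ vector from the level-$(i-1)$ vectors of some of its neighbors by \emph{adding the $f+1$ largest entries in each coordinate}. It tries to bring the sum of this vector up to $D^i$, where $D\approx 6f^{1-1/k}n^{1/k}$, and it accepts an edge only if the edge contributes at least $D^{i-1}/2$. So it accepts $O(D)$ edges per level.

Keeping only $f+1$ entries has two effects. First, scores grow by a factor of at most $f+1$ per level, so no sum ever reaches $D^k$ and $k$ levels suffice. Second, the damage done by faults at lower levels also grows by a factor of at most $f+1$ per level, while the target sum grows by $D\ge6f$. The total damage therefore never exceeds half of the target. A rejected edge is one whose endpoints overlap in more than half of the target, so some of this overlap survives the faults and joins the endpoints by a short walk.

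This is the entire argument. The algorithm never looks for a path or a cut, and the analysis uses no probability, no cycles, and no outside theorem. In particular, the blocking set, the random subgraph, and the Moore bound that give the size bound in~\cite{BP19,DR20} are replaced by the single inequality~\eqref{eq:inv}.

\subsubsection*{Related Techniques}
Several parts of this plan are borrowed. Growing through $k$ levels comes from Baswana and Sen~\cite{BS07}. Popova and Tzalik~\cite{PT26} use a deterministic, fault-free version, in which a vertex advances when its ball is large enough and each edge is charged to the ball it enlarges. The closest work is the color-fault-tolerant construction of~\cite{PPST25}. It limits the number of $i$-edge paths from a vertex to a center to roughly $f^i$, and lets the paths of one endpoint vote on whether to keep an edge. Our cap and our acceptance rule play the same roles. That construction is randomized, stores the paths, controls how many of them use each set of colors, and loses a factor $2^{O(k^2)}\log n$ in the size. Finally, using the weights only to order the edges is taken from~\cite{DR20}. The new ingredients, as far as we know, are the recurrence in Definition~\ref{def:scores} and Lemma~\ref{lem:threshold}, which shows that these numbers alone control the effect of faults.

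\section{Notation and Preliminaries}

Graphs are simple and undirected, and $w(u,v)\ge 0$ is the weight of the edge $\{u,v\}$. We write $d_G$ for weighted distance in $G$, and $G\setminus F$ for the graph left after deleting a set $F$ of vertices or edges. Running times are for a RAM with $O(\log n)$-bit words on which two weights can be compared in constant time.

\begin{definition}
A spanning subgraph $H$ of $G$ is an $f$-vertex-fault-tolerant ($f$-VFT) $t$-spanner if $H\setminus F$ is a $t$-spanner of $G\setminus F$ whenever $F\subseteq V$ and $|F|\le f$. It is $f$-edge-fault-tolerant ($f$-EFT) if the same holds whenever $F\subseteq E$ and $|F|\le f$.
\end{definition}

As usual, only the omitted edges need to be checked. It is also enough to check them against vertex faults.

\begin{lemma}\label{lem:edges}
Suppose that $d_{H\setminus F}(u,v)\le t\cdot w(u,v)$ for every edge $\{u,v\}\in E\setminus E(H)$ and every $F\subseteq V\setminus\{u,v\}$ with $|F|\le f$, where $t\ge1$. Then $H$ is both an $f$-VFT and an $f$-EFT $t$-spanner.
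\end{lemma}
\begin{proof}
Let $F$ be a fault set of either kind. By summing along shortest paths, it suffices to show $d_{H\setminus F}(u,v)\le t\cdot w(u,v)$ for each edge $\{u,v\}$ of $G\setminus F$, and we may assume that this edge is not in $H$. For vertex faults this is the hypothesis. For edge faults, choose from each edge of $F$ an endpoint outside $\{u,v\}$, and apply the hypothesis to the chosen vertices. A path that avoids them also avoids $F$.
\end{proof}

If $f\ge n$ or $k\ge m$, then $m\le kf^{1-1/k}n^{1+1/k}$ and we can return $G$ itself. So assume $f<n$ and $k<m$, and set $D=\lceil 6f^{1-1/k}n^{1/k}\rceil$. Then
\begin{equation}\label{eq:D}
6f\le D\le 6n\qquad\text{and}\qquad D^k>(f+1)^{k-1}n .
\end{equation}

\section{Unweighted Graphs}

Weights play no role in this section. We first define the scores and show what they guarantee under faults, and then use them as the edge test in a greedy algorithm.

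\subsection{Scores}

Let $H$ be a spanning subgraph of $G$. Suppose that each vertex $v$ has chosen, for each \emph{level} $i\in\{1,\dots,k\}$, a set $N_i(v)$ of its neighbors in $H$.

\begin{definition}\label{def:scores}
For $v,z\in V$, the \emph{score} $a_0(v,z)$ is $1$ if $z=v$ and $0$ otherwise. For $1\le i\le k$,
\[
a_i(v,z)=\text{the sum of the $f+1$ largest entries of the list }\bigl(a_{i-1}(y,z)\bigr)_{y\in N_i(v)},
\]
where a list with fewer than $f+1$ entries is always padded with zeros. Let $A_i(v)=\sum_{z\in V}a_i(v,z)$. The vertex $v$ is \emph{$i$-full} if $A_i(v)\ge D^i$.
\end{definition}

\begin{lemma}\label{lem:top}
Every vertex is $0$-full, and no vertex is $k$-full.
\end{lemma}
\begin{proof}
We have $A_0(v)=1$. Only $y=z$ can contribute to $a_1(v,z)$, so $a_1(v,z)\le1$. Each further level multiplies the largest score by at most $f+1$. Hence $A_k(v)\le(f+1)^{k-1}n<D^k$ by~\eqref{eq:D}.
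\end{proof}

A large score does not by itself guarantee a connection, since one fault next to $z$ may cut off every walk to $z$. The next lemma says that any fault set can be accounted for by thresholds that have a small sum and do not depend on $v$.

\begin{lemma}\label{lem:threshold}
Suppose that $A_j(x)\le2D^j$ for all $x\in V$ and $0\le j\le k$, and let $F\subseteq V$ with $|F|\le f$. For each $0\le i\le k$ there are numbers $\tau_i(z)\ge0$ with $\sum_{z\in V}\tau_i(z)\le D^i/2$ such that, whenever $v\notin F$ and $a_i(v,z)>\tau_i(z)$, there is a walk of $i$ edges from $v$ to $z$ in $H\setminus F$.
\end{lemma}
\begin{proof}
We use induction on $i$. The choice $\tau_0=0$ works, since $a_0(v,z)>0$ means $z=v$. For $i\ge1$ define
\[
\tau_i(z)=(f+1)\,\tau_{i-1}(z)+\sum_{x\in F}a_{i-1}(x,z).
\]
Then $\sum_z\tau_i(z)\le(f+1)D^{i-1}/2+2fD^{i-1}\le D^i/2$, because $D\ge5f+1$.

Now let $v\notin F$ and $a_i(v,z)>\tau_i(z)$. Among the $f+1$ terms that make up $a_i(v,z)$, those coming from vertices of $F$ total at most $\sum_{x\in F}a_{i-1}(x,z)$. The others therefore total more than $(f+1)\tau_{i-1}(z)$, so $a_{i-1}(y,z)>\tau_{i-1}(z)$ for some $y\in N_i(v)\setminus F$. Take the edge $\{v,y\}$ followed by the walk from $y$ to $z$ given by induction.
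\end{proof}

\subsection{Modified Greedy}

Algorithm~\ref{alg:main} builds $H$ and the sets $N_i(v)$ together. Scores and fullness always refer to the current sets. By Lemma~\ref{lem:top}, the level $i$ chosen for each edge exists and satisfies $1\le i\le k$.

\begin{algorithm}[ht]
\caption{Greedy Fault-Tolerant Spanner from Scores}
\label{alg:main}
\begin{algorithmic}
\STATE $H\leftarrow(V,\emptyset)$, and $N_i(v)\leftarrow\emptyset$ for all $v\in V$ and $1\le i\le k$
\FORALL{edges $e\in E$, in any order}
  \STATE Let $i$ be the least level such that some endpoint of $e$ is not $i$-full.
  \STATE Write $e=\{u,v\}$, where $v$ is not $i$-full.
  \IF{inserting $u$ into $N_i(v)$ would increase $A_i(v)$ by at least $D^{i-1}/2$}
    \STATE Insert $u$ into $N_i(v)$ and add $e$ to $H$.
  \ENDIF
\ENDFOR
\RETURN $H$
\end{algorithmic}
\end{algorithm}

The increase being tested has a simple formula. Each edge is considered once, so $u$ is not yet in $N_i(v)$. Let $s(z)$ be the $(f+1)$-st largest entry of the list $(a_{i-1}(y,z))_{y\in N_i(v)}$. Inserting $u$ replaces the term $s(z)$ of $a_i(v,z)$ by $a_{i-1}(u,z)$ if the latter is larger. So the increase is
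\begin{equation}\label{eq:gain}
g=\sum_{z}\max\{a_{i-1}(u,z)-s(z),\,0\}=A_{i-1}(u)-\sum_z\min\{a_{i-1}(u,z),\,s(z)\}.
\end{equation}

\begin{lemma}\label{lem:inv}
At all times, for every $v\in V$ and $1\le i\le k$, the members of $N_i(v)$ are $(i-1)$-full and
\begin{equation}\label{eq:inv}
|N_i(v)|\cdot D^{i-1}/2\;\le\;A_i(v)\;\le\;2D^i .
\end{equation}
\end{lemma}
\begin{proof}
This holds initially, and the upper bound always holds at level $0$ as well. Consider an insertion of $u$ into $N_i(v)$. By the choice of $i$, the vertex $u$ is $(i-1)$-full. The vertex $v$ was not $i$-full, so it belongs to no set $N_{i+1}(x)$. Hence only the scores $a_i(v,\cdot)$ change, and they do not decrease, so full vertices stay full. The sum $A_i(v)$ was less than $D^i$, and it grows by an amount $g$ with
\[
D^{i-1}/2\le g\le A_{i-1}(u)\le2D^{i-1}\le D^i .
\]
Thus both sides of~\eqref{eq:inv} are preserved.
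\end{proof}

We can now prove correctness, size, and running time, in that order.

\begin{theorem}\label{thm:correct}
Suppose that Algorithm~\ref{alg:main} rejects $\{u,v\}$, and let $F\subseteq V\setminus\{u,v\}$ with $|F|\le f$. At the time of the rejection, $H\setminus F$ contains a walk of at most $2k-1$ edges between $u$ and $v$.
\end{theorem}
\begin{proof}
Let $i,u,v$ be as in the algorithm. By Lemma~\ref{lem:inv} we may apply Lemma~\ref{lem:threshold} to the current $H$. Since $u$ is $(i-1)$-full and $g<D^{i-1}/2$, equation~\eqref{eq:gain} gives
\[
\sum_z\min\{a_{i-1}(u,z),\,s(z)\}=A_{i-1}(u)-g>D^{i-1}/2\ge\sum_z\tau_{i-1}(z).
\]
So for some $z$, both $a_{i-1}(u,z)$ and $s(z)$ exceed $\tau_{i-1}(z)\ge0$. By the definition of $s(z)$, at least $f+1$ vertices $y\in N_i(v)$ have $a_{i-1}(y,z)>\tau_{i-1}(z)$. Choose one that is not in $F$. By Lemma~\ref{lem:threshold}, both $u$ and $y$ have walks of $i-1$ edges to $z$ in $H\setminus F$. With the edge $\{y,v\}$, they form a walk of $2i-1\le2k-1$ edges from $u$ to $v$.
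\end{proof}

\begin{theorem}\label{thm:size}
The output of Algorithm~\ref{alg:main} satisfies $|E(H)|\le28\,kf^{1-1/k}n^{1+1/k}$.
\end{theorem}
\begin{proof}
By~\eqref{eq:inv}, each of the $kn$ sets $N_i(v)$ has at most $4D\le 28f^{1-1/k}n^{1/k}$ members, and $H$ has one edge for each member.
\end{proof}

\begin{theorem}\label{thm:time}
Algorithm~\ref{alg:main} can be implemented in time $O(kfmn)$.
\end{theorem}
\begin{proof}
All scores and sums are integers of value at most $2D^k\le2(6n)^k$. They occupy $O(k)$ words, so they can be added, subtracted, and compared in time $O(k)$. The number $D$ is the least positive integer with $D^k\ge6^kf^{k-1}n$. Finding it by binary search and listing its powers takes time $O(k^2\log n)$, which is $O(kmn)$ since $k<m$.

For each pair $(v,i)$ keep a bit recording whether $v$ is $i$-full. Keep also a table, created on first use, that holds each score $a_i(v,z)$ and, for $i\ge1$, its $f+1$ terms in sorted order. Given an edge, we find $i$ in time $O(k)$. Evaluating~\eqref{eq:gain} reads the tables of $(u,i-1)$ and $(v,i)$. An insertion changes only the latter, as shown in the proof of Lemma~\ref{lem:inv}. So each edge costs $O(fn)$ operations of time $O(k)$ each.
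\end{proof}

With Lemma~\ref{lem:edges}, these three theorems prove Theorem~\ref{thm:main} when all weights equal $1$.

\section{Weighted Graphs}

The previous section allows any order of the edges. As in~\cite{DR20}, this freedom is all that the weighted case needs.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sort the edges by nondecreasing weight, in time $O(m\log m)=O(mn)$, and run Algorithm~\ref{alg:main} in this order. Theorems~\ref{thm:size} and~\ref{thm:time} give the size and the running time. When an edge $\{u,v\}$ is rejected, no edge of $H$ is heavier than it. So for every $F\subseteq V\setminus\{u,v\}$ with $|F|\le f$, the walk from Theorem~\ref{thm:correct} has weight at most $(2k-1)\,w(u,v)$. Edges are never removed from $H$, and so Lemma~\ref{lem:edges} shows that the output is both an $f$-VFT and an $f$-EFT $(2k-1)$-spanner.
\end{proof}

\section{Conclusion and Future Work}

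We have derived the theorem of Dinitz and Robelle, with a better running time, from one recurrence on integer vectors. The argument does not recover the optimal size of~\cite{BP19,BDR21}, because every vertex pays separately for each of its $k$ levels. Can an equally direct argument let one edge serve several levels, and so remove the factor $k$?

The score tables also take more memory than the spanner, and their length accounts for the factor $n$ in the running time. It would be interesting to know whether most coordinates can be dropped deterministically, so as to approach the speed of~\cite{Par22} without additional logarithmic factors in the size.

\begin{thebibliography}{BDPW18}

\bibitem[ADD+93]{ADDJS93}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete \& Computational Geometry}, 9:81--100, 1993.

\bibitem[BDPW18]{BDPW18}
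G.~Bodwin, M.~Dinitz, M.~Parter, and V.~Vassilevska Williams.
Optimal vertex fault tolerant spanners (for fixed stretch).
In \emph{SODA}, 2018. arXiv:1710.03164.

\bibitem[BDR21]{BDR21}
G.~Bodwin, M.~Dinitz, and C.~Robelle.
Optimal vertex fault-tolerant spanners in polynomial time.
In \emph{SODA}, 2021. arXiv:2007.08401.

\bibitem[BP19]{BP19}
G.~Bodwin and S.~Patel.
A trivial yet optimal solution to vertex fault tolerant spanners.
In \emph{PODC}, 2019. arXiv:1812.05778.

\bibitem[BS07]{BS07}
S.~Baswana and S.~Sen.
A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs.
\emph{Random Structures \& Algorithms}, 30(4):532--563, 2007.

\bibitem[CLPR10]{CLPR10}
S.~Chechik, M.~Langberg, D.~Peleg, and L.~Roditty.
Fault tolerant spanners for general graphs.
\emph{SIAM Journal on Computing}, 39(7):3403--3423, 2010.

\bibitem[DK11]{DK11}
M.~Dinitz and R.~Krauthgamer.
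Fault-tolerant spanners: better and simpler.
In \emph{PODC}, 2011. arXiv:1101.5753.

\bibitem[DR20]{DR20}
M.~Dinitz and C.~Robelle.
Efficient and simple algorithms for fault-tolerant spanners.
In \emph{PODC}, pages 493--500, 2020. arXiv:2002.10889.

\bibitem[LNS98]{LNS98}
C.~Levcopoulos, G.~Narasimhan, and M.~Smid.
Efficient algorithms for constructing fault-tolerant geometric spanners.
In \emph{STOC}, 1998.

\bibitem[Par22]{Par22}
M.~Parter.
Nearly optimal vertex fault-tolerant spanners in optimal time: sequential, distributed, and parallel.
In \emph{STOC}, 2022. arXiv:2209.02990.

\bibitem[PPST25]{PPST25}
M.~Parter, A.~Petruschka, S.~Sapir, and E.~Tzalik.
Parks and recreation: color fault-tolerant spanners made local.
In \emph{SODA}, 2025. arXiv:2410.07844.

\bibitem[PS89]{PS89}
D.~Peleg and A.~A. Sch\"affer.
Graph spanners.
\emph{Journal of Graph Theory}, 13(1):99--116, 1989.

\bibitem[PT26]{PT26}
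E.~Popova and E.~Tzalik.
New greedy spanners and applications.
arXiv:2603.17085, 2026.

\bibitem[PU89]{PU89}
D.~Peleg and J.~D. Ullman.
An optimal synchronizer for the hypercube.
\emph{SIAM Journal on Computing}, 18(4):740--747, 1989.

\end{thebibliography}
\end{document}
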